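\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof of the tight minimum degree bound for graphs forbidding some odd cycles to be bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal C$ be a family of odd cycles whose longest member is $C_{2k+1}$, and let $C_{2\ell+1}$ be the shortest odd cycle outside $\mathcal C$. Yuan and Peng proved that a $\mathcal C$-free graph on $n\ge 1000k^8$ vertices is bipartite once its minimum degree exceeds $\max\{n/(4\ell+2),\,2n/(2k+3)\}$, and they determined the extremal graphs. We give a short self-contained proof of this theorem, including the extremal graphs. Around a short odd cycle we find neighborhoods that are exactly disjoint, so that the same count gives both the bound and the case of equality. The proof needs only $n\ge 2k\cdot(\min\{8\ell+4,\,2k+3\})^2$.
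\end{abstract}

\noindent{\bf Keywords:} odd cycle; stability; minimum degree.

\noindent{\bf Mathematics Subject Classification.} 05C35.

\section{Introduction}

For a family $\mathcal H$ of graphs, a graph is $\mathcal H$-free if none of its subgraphs is isomorphic to a member of $\mathcal H$. Erd\H{o}s and Simonovits \cite{ES} asked how large the minimum degree $\delta(G)$ of an $\mathcal H$-free graph $G$ has to be in order to force a given upper bound on its chromatic number. We consider the case of two colors, with odd cycles forbidden. The starting point is the following theorem from 1974.

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}]\label{thmAES}
Every $\{C_3,C_5,\dots,C_{2k+1}\}$-free graph $G$ on $n$ vertices with $\delta(G)>2n/(2k+3)$ is bipartite.
\end{thm}

H\"aggkvist \cite{Hag} showed that for $k\le4$ and large $n$ it is enough to forbid $C_{2k+1}$. For $2$-connected graphs this is true for every $k$, and the case of equality is known as well; see \cite{Hag} and Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp \cite{EFGS}. Without a connectivity assumption, the threshold stops decreasing at $n/6$.

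\begin{thm}[Yuan and Peng \cite{YP24}]\label{thmsix}
For $k\ge5$ and $n\ge21000k$, every $C_{2k+1}$-free graph $G$ on $n$ vertices with $\delta(G)>n/6$ is bipartite.
\end{thm}

Two constructions account for these bounds. Let $g\ge3$ be odd. When $g\mid n$, the \emph{balanced blow-up} $C_g(n/g)$ consists of $g$ independent sets of size $n/g$ in cyclic order, with consecutive sets completely joined. Its minimum degree is $2n/g$, and each of its odd cycles meets all $g$ sets. When $2g\mid n$, the graph $BC_g(n)$ consists of $g$ disjoint copies of $K_{n/(2g),n/(2g)}$ and a cycle of length $g$ through one vertex of each copy. Its minimum degree is $n/(2g)$, and it has no other odd cycle. The example $BC_3(n)$ is due to H\"aggkvist \cite{Hag}, and odd cycles in large graphs of minimum degree at least $n/(2g)$ were studied by Gy\H{o}ri, Nikiforov and Schelp \cite{GNS}. Yuan and Peng showed that for a general family of odd cycles one of the two constructions is optimal.

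\begin{thm}[Yuan and Peng \cite{YP25}]\label{thmYP}
Let $1\le\ell<k$ and $n\ge1000k^8$. Suppose that $C_{2k+1}$ is the longest member of a family $\mathcal C$ of odd cycles and that $C_{2\ell+1}$ is the shortest odd cycle outside $\mathcal C$. Then every $\mathcal C$-free non-bipartite graph $G$ on $n$ vertices satisfies
\[
\delta(G)\le\max\Big\{\frac{n}{4\ell+2},\ \frac{2n}{2k+3}\Big\}.
\]
Equality holds precisely for $BC_{2\ell+1}(n)$ if the first term is the larger one, and precisely for $C_{2k+3}(n/(2k+3))$ if the second is.
\end{thm}

The proof in \cite{YP25} takes a shortest odd cycle and estimates the first and second neighborhoods of its vertices by repeated use of the Erd\H{o}s--Gallai theorem on paths. This gives an approximate structure, which a case analysis then makes exact. The purpose of this note is to give a much shorter proof, in which there is no approximate stage. We prove the following form of the theorem.

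\begin{thm}\label{main}
Let $k,\ell$ be positive integers, let $r=\min\{4\ell+2,\,(2k+3)/2\}$, and let $n\ge8kr^2$. Let $G$ be a non-bipartite graph on $n$ vertices that contains neither $C_{2k+1}$ nor an odd cycle of length less than $2\ell+1$. If $\delta(G)\ge n/r$, then $\delta(G)=n/r$ and one of the following holds.

(i) $r=(2k+3)/2$ and $G=C_{2k+3}(n/(2k+3))$.

(ii) $r=4\ell+2$ and $G=BC_{2\ell+1}(n)$.
\end{thm}

\noindent\textbf{Remark.} Theorem \ref{main} implies Theorem \ref{thmYP}. Indeed, $8kr^2\le2k(2k+3)^2\le50k^3$, the cycles excluded in Theorem \ref{main} belong to $\mathcal C$, and the graphs in (i) and (ii) are $\mathcal C$-free and non-bipartite. The case $\ell=1$, for which \cite{YP25} refers to \cite{Hag,YP24}, is included. It gives Theorem \ref{thmsix} for $n\ge288k$.

\medskip
We work with edges that lie on no odd cycle of length at most $2k+1$. Following Wang, Wang and Xu \cite{WWX}, we call these edges \emph{good} and all other edges \emph{bad}. In their work on homomorphism thresholds, they showed that in a sufficiently large $C_{2k+1}$-free graph of minimum degree at least $n/(2k+1)$, each vertex meets at most $2k+1$ bad edges \cite[Lemma 2.3]{WWX}. We need only a weaker conclusion (Lemma \ref{lemgood}), and we obtain it directly by the greedy lengthening of a cycle that is also used in \cite{YP25}. Hu, Hong, Ma, Liu and Zhang \cite[Lemma 4.2]{HHMLZ} used a bound of the same kind, followed by a count of disjoint neighborhoods, to exclude triangles from $C_5$-free graphs of minimum degree greater than $n/4$. Our Claim \ref{claimroom} is close to their count. What we add is to grow disjoint sets from a short odd cycle along paths whose first edge is good, and to place in each set the full neighborhoods of both ends of a good edge. No vertex is lost in this count, and the extremal graph can be read off from it.

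All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$ in $G$ and $d(v)$ for its degree. The subgraph induced by a set $X$ is $G[X]$. For disjoint sets $X$ and $Y$, the bipartite graph formed by the edges between them is $G[X,Y]$, and $e(X,Y)$ is its number of edges. The length of a path is its number of edges. If $uv$ is a good edge, then $u$ is a \emph{good neighbor} of $v$.

\section{Proof of Theorem \ref{main}}

We begin with two lemmas. The first supplies good edges.

\begin{lem}\label{lemgood}
Let $G$ be a $C_{2k+1}$-free graph on $n$ vertices whose minimum degree $\delta$ satisfies $\delta^2\ge8kn$. Then every vertex has more than $\delta/2$ good neighbors.
\end{lem}

\begin{proof}
Otherwise some vertex $v$ is joined by bad edges to a set $A$ of $\lceil\delta/2\rceil$ vertices. With $B=V(G)\setminus(A\cup\{v\})$ we have
\[
e(A,B)\ge|A|(\delta-|A|)=\lfloor\delta^2/4\rfloor\ge2kn.
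\]
Repeatedly deleting vertices of degree less than $2k$ from $G[A,B]$ removes fewer than $2kn$ edges, so it leaves a nonempty subgraph $H$ with $\delta(H)\ge2k$.

Take $a\in A\cap V(H)$. The bad edge $va$ lies on a cycle $D$ of length $2k+1-2s$ for some $s\ge1$. Starting at $a$, build greedily a path of length $2s$ in $H$ that meets $D$ only in $a$. This is possible because, before each step, $D$ and the path together have at most $2k$ vertices, one of which is the current end. The path has even length, so it ends at a vertex $a'\in A$. Replacing the edge $av$ of $D$ by this path and the edge $a'v$ gives a $C_{2k+1}$, a contradiction.
\end{proof}

The second lemma is Theorem \ref{thmAES} together with its case of equality. The argument is classical, and we include it for completeness.

\begin{lem}\label{lemAES}
Let $G$ be a graph on $n$ vertices with minimum degree $\delta$ whose shortest odd cycle has length $g\ge5$. Then $g\delta\le2n$, with equality only if $G=C_g(n/g)$.
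\end{lem}

\begin{proof}
Let $C=v_1\dots v_gv_1$ be any shortest odd cycle, with indices modulo $g$. It has no chord. If a vertex outside $C$ has two neighbors on $C$, then the odd arc between them has length at least $g-2$, by the minimality of $g$. So for every vertex of $G$, the indices of any two of its neighbors on $C$ differ by $\pm2$. As $4\not\equiv\pm2\pmod g$, no vertex has three neighbors on $C$. Hence $g\delta\le\sum_i d(v_i)\le2n$.

Suppose that equality holds. Then the sets $D_i=N(v_{i-1})\cap N(v_{i+1})$ partition $V(G)$, and $|D_{i-1}|+|D_{i+1}|=d(v_i)=\delta$ for all $i$. Thus $|D_i|=|D_{i+4}|$, and since $g$ is odd, every $D_i$ has size $\delta/2$. Let $x\in D_i$. Replacing $v_i$ by $x$ in $C$ gives a shortest odd cycle, on which a neighbor $y\in D_j$ of $x$ with $j\ne i\pm1$ would have the three neighbors $x,v_{j-1},v_{j+1}$. So $N(x)\subseteq D_{i-1}\cup D_{i+1}$, and these two sets are equal because $d(x)\ge\delta$.
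\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{main}.}}
Write $\delta=\delta(G)$, and let $C=v_1\dots v_gv_1$ be any shortest odd cycle of $G$. Then $C$ has no chord, $g\ge2\ell+1$ and $g\ne2k+1$. If $g\ge2k+3$, then Lemma \ref{lemAES} gives
\[
2n\ge g\delta\ge(2k+3)\delta\ge2r\delta\ge2n.
\]
Equality holds throughout, and the same lemma yields (i). From now on we assume that $g\le2k-1$, and we prove (ii).

Since $\delta^2\ge n^2/r^2\ge8kn$, Lemma \ref{lemgood} applies. In particular, every vertex has at least two good neighbors, so for each $i$ we can choose a path $v_ia_ib_i$ of two good edges. A good edge lies in no triangle, and therefore
\begin{equation}\label{eqtri}
N(v_i)\cap N(a_i)=N(a_i)\cap N(b_i)=\emptyset.
\end{equation}

A \emph{leg} at $v_i$ is a path in $G$ that starts at $v_i$ and whose first edge is good. For $t\ge1$, let $W_i(t)$ be the set of vertices, including $v_i$, that lie on some leg at $v_i$ of length at most $t$. A neighbor of the last vertex of a leg either lies on the leg or extends it. Hence
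\begin{equation}\label{eqgrow}
N(x)\subseteq W_i(t+1)\qquad\text{for every }x\in W_i(t)\setminus\{v_i\}.
\end{equation}
In particular, $N(a_i)\subseteq W_i(2)$ and $N(b_i)\subseteq W_i(3)$.

\begin{claim}\label{claimdisj}
If $2t\le2k+3-g$, then $W_1(t),\dots,W_g(t)$ are pairwise disjoint.
\end{claim}

\begin{proof}
We first show that no leg of length at most $2t$ contains a second vertex of $C$. Suppose that one does, and stop it at the first such vertex. The resulting path is not an edge of $C$, since the edges of $C$ are bad. It therefore forms a cycle with each of the two arcs of $C$ between its ends, and one of these cycles is odd. This odd cycle has length at most $2t+g-1\le2k+2$, hence at most $2k+1$. But it contains a good edge, a contradiction.

Now suppose that a leg $P$ at $v_i$ meets a leg $Q$ at $v_j$, where $i\ne j$ and both legs have length at most $t$. We have just seen that $v_i$ is not on $Q$. Follow $P$ to its first vertex on $Q$, and then follow $Q$ back to $v_j$. This is a leg at $v_i$ of length at most $2t$ that contains $v_j$, which is impossible.
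\end{proof}

\begin{claim}\label{claimroom}
The sets $W_1(4),\dots,W_g(4)$ are pairwise disjoint.
\end{claim}

\begin{proof}
As $g\le2k-1$, Claim \ref{claimdisj} applies with $t=2$. The set $W_i(2)$ contains $N(a_i)$ and all good neighbors of $v_i$, so $|W_i(2)|>3\delta/2$ by \eqref{eqtri} and Lemma \ref{lemgood}. Thus
\[
3g\delta/2<n\le r\delta\le(2k+3)\delta/2,
\]
which gives $2k+3-g>2g\ge6$. Since $2k+3-g$ is even, it is at least $8$, and Claim \ref{claimdisj} applies with $t=4$.
\end{proof}

Put $W_i=W_i(4)$. By \eqref{eqtri}, $N(a_i)$ and $N(b_i)$ are disjoint subsets of $W_i(3)\subseteq W_i$. So Claim \ref{claimroom} gives
\begin{equation}\label{eqcount}
n\ge\sum_{i=1}^g|W_i|\ge\sum_{i=1}^g\big(d(a_i)+d(b_i)\big)\ge2g\delta\ge(4\ell+2)\delta\ge r\delta\ge n.
\end{equation}
Equality holds throughout. Hence $g=2\ell+1$, $r=4\ell+2$ and $\delta=n/r$. Moreover, the sets $W_i$ partition $V(G)$, and
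\[
W_i=W_i(3)=N(a_i)\cup N(b_i),\qquad |N(a_i)|=|N(b_i)|=\delta.
\]
By \eqref{eqgrow}, no vertex of $W_i\setminus\{v_i\}$ has a neighbor outside $W_i$. Since $C$ has no chord, the edges between different sets $W_i$ are exactly the edges of $C$. It remains to identify the graphs $G[W_i]$.

\begin{claim}\label{claimblock}
$G[W_i]=K_{\delta,\delta}$ for every $i$.
\end{claim}

\begin{proof}
The graphs $G[W_1],\dots,G[W_g]$ are connected, so they are the components of $G-E(C)$. As $C$ was arbitrary, deleting the edges of any shortest odd cycle of $G$ leaves only components of order $2\delta$. A triangle in $G[W_i]$ would be a shortest odd cycle, and deleting its edges would not affect the connected graph $G-W_i$, which has order $2(g-1)\delta>2\delta$. So $G[W_i]$ is triangle-free, and $N(a_i)$ and $N(b_i)$ are independent sets. Since $v_i\notin N(b_i)$, each vertex of $N(b_i)$ has all its neighbors in $W_i$, and thus in $N(a_i)$. Its degree is at least $\delta=|N(a_i)|$, so it is adjacent to all of $N(a_i)$.
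\end{proof}

Therefore $G=BC_{2\ell+1}(n)$, which proves (ii) and the theorem. \hfill$\square$

\section*{Remarks}

The lower bound on $n$ was used only to ensure that $\delta^2\ge8kn$ in Lemma \ref{lemgood}. It is linear in $k$ for fixed $\ell$ and at most cubic in general, and we do not claim that it is best possible. For very long cycles a better bound is known: as reported in \cite{HHMLZ}, Yan, Yuan and Peng \cite{YYP} proved that the conclusion of Theorem \ref{thmsix} holds for $n\ge12k+78k^{3/4}$ when $k\ge79^4$. Our argument does not decide whether Theorem \ref{main} holds for $n\ge ck$ with a constant $c$ independent of $\ell$.

\begin{thebibliography}{10}

\bibitem{AES}
B. Andr\'asfai, P. Erd\H{o}s, V. T. S\'os,
On the connection between chromatic number, maximal clique and minimal degree of a graph,
Discrete Math. 8 (1974), 205--218.

\bibitem{EFGS}
P. Erd\H{o}s, R. J. Faudree, A. Gy\'arf\'as, R. H. Schelp,
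Odd cycles in graphs of given minimum degree,
in: Graph Theory, Combinatorics, and Applications, Vol. 1 (Kalamazoo, MI, 1988), Wiley, New York, 1991, pp. 407--418.

\bibitem{ES}
P. Erd\H{o}s, M. Simonovits,
On a valence problem in extremal graph theory,
Discrete Math. 5 (1973), 323--334.

\bibitem{GNS}
E. Gy\H{o}ri, V. Nikiforov, R. H. Schelp,
Nearly bipartite graphs,
Discrete Math. 272 (2003), 187--196.

\bibitem{Hag}
R. H\"aggkvist,
Odd cycles of specified length in non-bipartite graphs,
in: Graph Theory (Cambridge, 1981), North-Holland, Amsterdam, 1982, pp. 89--99.

\bibitem{HHMLZ}
J. Hu, Y. Hong, M. Ma, Q. Liu, L. Zhang,
Sharp minimum-degree thresholds and stability for clique joins of odd cycles,
arXiv:2611.37020 (2026).

\bibitem{WWX}
J. Wang, S. Wang, Z. Xu,
The homomorphism threshold of odd cycle $C_{2k-1}$ is below $\frac{1}{2k-1}$,
arXiv:2609.20237 (2026).

\bibitem{YYP}
Z. Yan, X. Yuan, Y. Peng,
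An improved result on the stability of odd cycles,
Discrete Math. (cited here from the account in \cite{HHMLZ}).

\bibitem{YP24}
X. Yuan, Y. Peng,
Minimum degree stability of $C_{2k+1}$-free graphs,
J. Graph Theory 106 (2024), 307--321.

\bibitem{YP25}
X. Yuan, Y. Peng,
Tight bound on the minimum degree to guarantee graphs forbidding some odd cycles to be bipartite,
European J. Combin. 127 (2025), 104143; arXiv:2305.02762.

\end{thebibliography}
\end{document}
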